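\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\symm}{\mathfrak{S}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Hilb}{Hilb}
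\DeclareMathOperator{\grFrob}{grFrob}

\title{Orbit harmonics of rook placements with an arbitrary set of sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any $S\subseteq\{0,1,\dots,\min\{n,m\}\}$, let $\ZZZ_{n,m,S}$ be the matrix locus of rook placements on the $n\times m$ board whose size lies in $S$. We find the defining ideal, an explicit basis, and the graded $\symm_n\times\symm_m$-character of its orbit harmonics ring. Liu and Zhu treated placements with at least $r$ rooks, and Zhu found the ideal and the character, but no basis, for placements with exactly $r$ rooks. When $S$ is an interval we determine the standard monomials for every antidiagonal monomial order. For general $S$ we do so after adjoining the number of rooks as a coordinate. We also obtain the ideal, a basis and the character for colored rook placements, which solves a problem of Liu and Zhu.
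\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ZZZ\subseteq\CC^N$ be a finite set with vanishing ideal $\II(\ZZZ)\subseteq\CC[x_1,\dots,x_N]$. The top-degree components of the elements of $\II(\ZZZ)$ generate a homogeneous ideal $\gr\II(\ZZZ)$, and the \emph{orbit harmonics ring} of $\ZZZ$ is
\[
R(\ZZZ):=\CC[x_1,\dots,x_N]/\gr\II(\ZZZ).
\]
If a finite matrix group preserves $\ZZZ$, this ring is a graded version of the permutation module $\CC[\ZZZ]$. The construction originates in work of Kostant \cite{Kostant}.

Rhoades \cite{Rhoades} applied it to the permutation matrices and found a ring controlled by longest increasing subsequences. Colored permutations \cite{Liu}, involutions \cite{LMRZ} and derangements \cite{LLR} have been studied since.

Our subject is rook placements. Write $[a,b]$ for the set of integers between $a$ and $b$ inclusive (empty if $a>b$), and $[n]:=[1,n]$. A \emph{rook placement} is a set $\RRR\subseteq[n]\times[m]$ meeting each row and each column at most once. We regard it as a $0,1$-matrix. For $S\subseteq[0,\min\{n,m\}]$ put
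\[
\ZZZ_S=\ZZZ_{n,m,S}:=\{\RRR:|\RRR|\in S\}.
\]
These are all of the loci of rook placements that are stable under $\symm_n\times\symm_m$.

Two families of sets $S$ have been treated. For $S=[r,\min\{n,m\}]$, Liu and Zhu \cite{LZ} found the ideal, the graded character, and the standard monomials for diagonal orders. For $S=\{r\}$, Zhu \cite{Zhu} found the ideal and the graded character, and pointed to the lack of an explicit basis as the main difficulty. We prove the following.
\begin{itemize}
\item For every $S$ we give generators of $\gr\II(\ZZZ_S)$ (Theorem~\ref{thm:ideal}).
\item For every interval $S=[r,s]$, including $S=\{r\}$, we describe the standard monomials of $\gr\II(\ZZZ_S)$ for all antidiagonal orders, in terms of decreasing chains of rooks (Theorem~\ref{thm:interval}). This holds over any field.
\item For every $S$ we give a basis of $R(\ZZZ_S)$, which is a standard monomial basis once the number of rooks is adjoined as a coordinate (Theorem~\ref{thm:basis}). Without that coordinate the standard monomials can depend on the antidiagonal order (Remark~\ref{rmk:order}).
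\item For every $S$ we give a sign-free formula for the graded character (Theorem~\ref{thm:module}).
\item We find the ideal, a basis and the graded character for $k$-colored rook placements, for every $S$ and $k$ (Theorem~\ref{thm:colored}). The cases $S=\{r\}$ and $S=[r,\min\{n,m\}]$ solve \cite[Problem 6.2]{LZ}.
\end{itemize}

The algebraic input is a hard Lefschetz theorem for the sum of all the variables, valid on each isotypic component (Theorem~\ref{thm:lefschetz}). The combinatorial input is a partition of the set of rook placements into strings that match the Jordan blocks of this operator (Corollary~\ref{cor:strings}).

Several of the ideas have precedents. For unions of layers of the Boolean cube, Bernasconi and Egidi \cite{BE} found the Hilbert function, and Gr\"obner bases for one layer and for consecutive layers appear in \cite{HR,FHR}. The relations in Lemma~\ref{lem:relation} are two-dimensional versions of the ones used there. Counting standard monomials by the Schensted correspondence follows \cite{Sturmfels,Rhoades,LZ}, and our bordered matrices are akin to the extended permutations of \cite{LZ}. The use of antidiagonal orders parallels Knutson and Miller \cite{KM}.

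Section~\ref{sec:background} collects the facts that we quote. Section~\ref{sec:ideal} treats the ideal, Section~\ref{sec:basis} the bases, and Section~\ref{sec:module} the module structure and the colored loci. Section~\ref{sec:conclusion} lists what remains open.

\section{Background}\label{sec:background}

We use matrix coordinates, so $(i,j)$ lies in row $i$ from the top and column $j$ from the left. We allow $n=0$, $m=0$ and $S=\varnothing$. A row or column is \emph{free} for $\RRR$ if it contains no rook of $\RRR$. Let $\CC[\xxx]$ be the polynomial ring in the variables $x_{i,j}$ for $(i,j)\in[n]\times[m]$. The \emph{rook monomial} of $\RRR$ is $\mmm(\RRR):=\prod_{(i,j)\in\RRR}x_{i,j}$.

\subsection{Gr\"obner theory and orbit harmonics}
Given a monomial order, the \emph{standard monomials} of an ideal are the monomials that are not the largest monomial of any of its elements. They descend to a basis of the quotient. For a finite locus $\ZZZ$ over any field, the nonzero homogeneous elements of $\gr\II(\ZZZ)$ are exactly the top components of the nonzero elements of $\II(\ZZZ)$, and $\dim R(\ZZZ)=|\ZZZ|$.

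\subsection{Schensted correspondence}
Let $P(w)$ be the row insertion tableau of a word $w$. The tableau $P(ww')$ is determined by $P(w)$ and $w'$. For a matrix $X$ of nonnegative integers, form the word $w(X)$ by reading the rows from bottom to top, each from left to right, and writing $X_{i,j}$ copies of $j$ at the cell $(i,j)$. Put $P(X):=P(w(X))$. Weakly increasing subsequences of $w(X)$ follow paths in $X$ that move up and to the right. The following facts are in \cite[Chapters 1--5 and Appendix A.1]{Fulton}.
\begin{enumerate}
\item[(S1)] The first $t$ rows of $P(w)$ have total length equal to the largest size of a union of $t$ weakly increasing subsequences of $w$. In particular, $P(X)$ and $P(X^\top)$ have the same shape.
\item[(S2)] The map $X\mapsto(P(X^\top),P(X))$ is a bijection from $N\times N$ nonnegative integer matrices to pairs of semistandard tableaux of equal shape with entries in $[N]$. (It is RSK applied to $X$ with its rows reversed, followed by evacuation of the recording tableau.)
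\item[(S3)] Fix a partition $\mu$. Row insertion is a bijection from pairs consisting of a tableau of shape $\mu$ and a weakly increasing word to tableaux whose shape is $\mu$ plus a horizontal strip.
\item[(S4)] Deleting all copies of the smallest letter from $P(w)$ and rectifying gives the insertion tableau of the word obtained by deleting them from $w$. The number of skew tableaux of shape $\lambda/(a)$ that rectify to a given tableau of shape $\mu$ is $c^\lambda_{(a),\mu}\le1$.
\item[(S5)] If every suffix of $w$ contains at least as many letters $i$ as letters $i+1$, for all $i\geq1$, then the shape of $P(w)$ is the content of $w$.
\end{enumerate}

\subsection{Representation theory}
Let $V^\lambda$ be the irreducible $\symm_n$-module indexed by $\lambda\vdash n$. By the branching rule,
\begin{equation}\label{eq:fixed}
V^\lambda\text{ has a nonzero $\symm_j$-fixed vector}\iff j\le\lambda_1.
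\end{equation}
The graded Frobenius image $\grFrob$ of a graded $\symm_n\times\symm_m$-module records a copy of $V^\lambda\otimes V^\nu$ in degree $d$ as $q^d\,s_\lambda\otimes s_\nu$. We write $\{F\}_{\le L}$ for the sum of those terms of the Schur expansion of $F$ that have $\max\{\lambda_1,\nu_1\}\le L$.

By \cite[Proposition 3.5]{LZ}, the permutation module on rook placements of size $d$ has Frobenius image
\begin{equation}\label{eq:F}
F_d:=\sum_{\mu\vdash d}(s_\mu h_{n-d})\otimes(s_\mu h_{m-d}).
\end{equation}
Set $F_d:=0$ for $d<0$. For partitions $\lambda,\nu$, let $\BBB(\lambda,\nu)$ be the set of $\mu$ for which both $\lambda/\mu$ and $\nu/\mu$ are horizontal strips. This set is a box:
\begin{equation}\label{eq:box}
\alpha_i:=\max\{\lambda_{i+1},\nu_{i+1}\}\ \le\ \mu_i\ \le\ \beta_i:=\min\{\lambda_i,\nu_i\}\qquad(i\ge1).
\end{equation}
By Pieri's rule, the coefficient of $s_\lambda\otimes s_\nu$ in $F_d$ is the number of $\mu\in\BBB(\lambda,\nu)$ of size $d$. For $\lambda\vdash n$ and $\nu\vdash m$ put
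\[
c=c(\lambda,\nu):=\sum_i(\alpha_i+\beta_i)=n+m-\max\{\lambda_1,\nu_1\}.
\]
Reflecting the box shows, as in \cite[Lemma 5.2]{LZ}, that
\begin{equation}\label{eq:symmetry}
s_\lambda\otimes s_\nu\text{ has the same coefficient in $F_d$ and in $F_{c-d}$.}
\end{equation}

Finally, let $B_N:=\CC[z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$. This is the $\mathfrak{sl}_2$-module $(\CC^2)^{\otimes N}$, with raising operator $z:=z_1+\dots+z_N$. For $2p\le N$ its lowest weight vectors of degree $p$ form the Specht module $V^{(N-p,p)}$. We use two standard consequences.
\begin{enumerate}
\item[(B1)] For $2p\le N$, the map $z^{N-2p}:(B_N)_p\to(B_N)_{N-p}$ is bijective.
\item[(B2)] The products $(z_{i_1}-z_{i_2})\cdots(z_{i_{2p-1}}-z_{i_{2p}})$, with $p\ge0$ and distinct indices, generate $B_N$ as a $\CC[z]$-module. Such a product is killed by $z^{N-2p+1}$.
\end{enumerate}

\section{The ideal $I_S$ and its structure}\label{sec:ideal}

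Write $\rho_i:=\sum_jx_{i,j}$ and $\gamma_j:=\sum_ix_{i,j}$ for the row and column sums, and $\sigma:=\sum_{i,j}x_{i,j}$.

\begin{definition}\label{def:ideal}
The ideal $I_S\subseteq\CC[\xxx]$ has the following generators.
\begin{enumerate}
\item The products of two variables, equal or not, that share a row or a column.
\item For each rook placement $\RRR$, each $p\ge0$ and distinct free rows $i_1,\dots,i_{2p}$ of $\RRR$,
\[
\mmm(\RRR)\,(\rho_{i_1}-\rho_{i_2})\cdots(\rho_{i_{2p-1}}-\rho_{i_{2p}})\;\sigma^{|S\cap[\,|\RRR|+p,\ n-p\,]|}.
\]
\item For each rook placement $\RRR$, each $p\ge0$ and distinct free columns $j_1,\dots,j_{2p}$ of $\RRR$,
\[
\mmm(\RRR)\,(\gamma_{j_1}-\gamma_{j_2})\cdots(\gamma_{j_{2p-1}}-\gamma_{j_{2p}})\;\sigma^{|S\cap[\,|\RRR|+p,\ m-p\,]|}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:ideal}
For every $S$ we have $\gr\II(\ZZZ_S)=I_S$.
\end{theorem}

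The proof occupies this section. Let $A$ be the quotient of $\CC[\xxx]$ by the generators (1). The rook monomials form a basis of $A$, so $A_d$ has Frobenius image $F_d$.

\subsection{A Lefschetz theorem}
Let $A^{\lambda,\nu}$ be the $V^\lambda\otimes V^\nu$-isotypic component of $A$. It is stable under multiplication by the invariant $\sigma$. By \eqref{eq:symmetry} it lies in degrees between $0$ and $c=c(\lambda,\nu)$. For $2j\le c$ define
\[
P^{\lambda,\nu}_j:=\{f\in A_j^{\lambda,\nu}:\sigma^{c-2j+1}f=0\}.
\]

\begin{theorem}\label{thm:lefschetz}
Let $0\le 2j\le c$.
\begin{enumerate}
\item[(a)] The map $\sigma^{c-2j}:A^{\lambda,\nu}_j\to A^{\lambda,\nu}_{c-j}$ is bijective.
\item[(b)] If $\nu_1\ge\lambda_1$, then $P_j^{\lambda,\nu}$ lies in the span of the products
\[
\mmm(\RRR)(\rho_{i_1}-\rho_{i_2})\cdots(\rho_{i_{2p-1}}-\rho_{i_{2p}})
\]
in which $i_1,\dots,i_{2p}$ are distinct free rows of $\RRR$, $|\RRR|+p=j$ and $n-p=c-j$. If $\lambda_1\ge\nu_1$, the same holds with columns in place of rows and $m$ in place of $n$.
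\end{enumerate}
\end{theorem}

\begin{proof}
After transposing we may assume $\nu_1\ge\lambda_1$. Put $\ell:=m-\nu_1$, so that $c=n+\ell$. Let $\pi:A\to A^{\lambda,\nu}$ be the isotypic projection. It is the action of an element of the group algebra, and it commutes with $\sigma$.

For a placement $\RRR$ of size $\ell$, index the variables of $B_{n-\ell}$ by the free rows of $\RRR$, and define a linear map
\[
\phi_\RRR:B_{n-\ell}\to A,\qquad\prod_{i\in E}z_i\mapsto\mmm(\RRR)\prod_{i\in E}\rho_i.
\]
In $A$ we have $\rho_i^2=0$, and $\rho_i\mmm(\RRR)=0$ if row $i$ is not free. Hence $\phi_\RRR(zf)=\sigma\phi_\RRR(f)$. The sum $W$ of the images of all the $\phi_\RRR$ is stable under $\symm_n\times\symm_m$.

\textbf{Claim:} $\pi(W)=A^{\lambda,\nu}$.

Fix a set $K$ of $\nu_1$ columns. By \eqref{eq:fixed}, the $\symm_K$-fixed vectors of $A^{\lambda,\nu}$ generate it as a module, so it suffices to show that each such vector $f$ lies in $\pi(W)$. Now $f$ is a combination of $\symm_K$-orbit sums of rook monomials. Every such orbit sum has the form
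\[
\mmm(\RRR)\prod_{i\in E}\Big(\rho_i-\sum_{l\notin K}x_{i,l}\Big),
\]
where $\RRR$ avoids the columns in $K$ and $E$ is a set of free rows of $\RRR$. Expanding, we write $f$ as a combination of elements $\mmm(\RRR')\prod_{i\in E'}\rho_i$, where $\RRR'$ avoids $K$ and $E'$ consists of free rows of $\RRR'$. In particular $|\RRR'|\le\ell$. If $|\RRR'|<\ell$, the element is symmetric in the $m-|\RRR'|>\nu_1$ free columns of $\RRR'$, so $\pi$ kills it by \eqref{eq:fixed}. The remaining elements lie in $W$. Thus $f=\pi(f)\in\pi(W)$, proving the claim.

By the claim, $A^{\lambda,\nu}$ is a quotient, as a graded $\CC[\sigma]$-module, of a direct sum of copies of $B_{n-\ell}$ placed in degrees $\ell,\dots,n$. These degrees are centered at $c/2$, so (B1) shows that the map in (a) is surjective. Its source and target have the same dimension by \eqref{eq:symmetry}. This proves (a).

It follows from (a) that $A_j^{\lambda,\nu}=P_j^{\lambda,\nu}\oplus\sigma A^{\lambda,\nu}_{j-1}$. Let $g$ range over the products in (b), that is, those with $|\RRR|=\ell$ and $p=j-\ell$. By (B2) and the claim, the elements $\pi(g)$ span $A_j^{\lambda,\nu}$ modulo $\sigma A^{\lambda,\nu}_{j-1}$. They lie in $P_j^{\lambda,\nu}$ because $n-\ell-2p=c-2j$. Hence they span $P_j^{\lambda,\nu}$. The group permutes the products $g$, so each $\pi(g)$ is a combination of them. This proves (b).
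\end{proof}

Part (a) gives the usual primitive decomposition
\begin{equation}\label{eq:primitive}
A^{\lambda,\nu}=\bigoplus_{2j\le c}\ \bigoplus_{i=0}^{c-2j}\sigma^iP_j^{\lambda,\nu},\qquad\sigma^iP_j^{\lambda,\nu}\cong P_j^{\lambda,\nu}.
\end{equation}
Choose a basis of each $P_j^{\lambda,\nu}$. A basis vector $v$ generates the \emph{block} with basis $v,\sigma v,\dots,\sigma^{c-2j}v$, and we say that this block has \emph{type} $[j,c-j]$. The algebra $A$ is the direct sum of its blocks.

\subsection{Structure of $I_S$}
The polynomials $x_{i,j}^2-x_{i,j}$ vanish on all rook placements, as do products of distinct variables in one row or column. So $\gr\II(\ZZZ_S)$ contains the generators (1), and it is determined by its image $J_S\subseteq A$.

\begin{proposition}\label{prop:blocks}
The ideal $J_S$ is spanned by the vectors $\sigma^iv$, where $v$ generates a block of type $[j,j']$ and $i\ge|S\cap[j,j']|$.
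\end{proposition}

\begin{proof}
Identify $A$, as a vector space, with the span of the rook monomials, so that its elements can be evaluated at placements. By the relations just mentioned, a polynomial of degree $d$ agrees on all rook placements with an element of $A_{\le d}$ whose degree $d$ part is the image of the top component of the polynomial. Therefore $J_S$ is spanned by the top components of those $f\in A$ that vanish on $\ZZZ_S$.

In $A$ we have $\exp(\sigma)=\prod_{i,j}(1+x_{i,j})$. Hence the value of $f$ at a placement $\TTT$ is the coefficient of $\mmm(\TTT)$ in $\exp(\sigma)f$. So $f$ vanishes on $\ZZZ_S$ if and only if $\exp(\sigma)f$ has no component of degree $s$ for any $s\in S$. This condition can be tested one block at a time.

Let $f=\sum_{i=0}^{j'-j}a_i\sigma^iv$ lie in a block of type $[j,j']$. For $s\in[j,j']$, the degree $s$ component of $\exp(\sigma)f$ is
\[
\frac{\varphi(s-j)}{(s-j)!}\,\sigma^{s-j}v,\qquad\text{where}\quad\varphi(y):=\sum_ia_i\,y(y-1)\cdots(y-i+1),
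\]
and all other components are zero. Thus $f$ vanishes on $\ZZZ_S$ exactly when $\varphi$ has $|S\cap[j,j']|$ prescribed distinct roots. The nonzero $\varphi$ of degree at most $j'-j$ with this property have precisely the degrees $i$ with $|S\cap[j,j']|\le i\le j'-j$. If $\deg\varphi=i$, the top component of $f$ is $a_i\sigma^iv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Consider $g=\mmm(\RRR)(\rho_{i_1}-\rho_{i_2})\cdots(\rho_{i_{2p-1}}-\rho_{i_{2p}})$ as in Definition~\ref{def:ideal}. If $g(\TTT)\ne0$, then $\TTT$ contains $\RRR$ and occupies exactly one row of each of the $p$ pairs. Hence $|\RRR|+p\le|\TTT|\le n-p$. So $g\prod_s(\sigma-s)$ vanishes on $\ZZZ_S$, where $s$ runs over $S\cap[|\RRR|+p,n-p]$. Its top component is the generator (2). Columns are handled in the same way, so $I_S\subseteq\gr\II(\ZZZ_S)$.

Conversely, by Proposition~\ref{prop:blocks} the ideal $J_S$ is generated by the spaces $\sigma^{|S\cap[j,c-j]|}P_j^{\lambda,\nu}$. These lie in the image of $I_S$ by Theorem~\ref{thm:lefschetz}(b).
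\end{proof}

\section{Hilbert series and standard monomial basis}\label{sec:basis}

\subsection{Height and capacity}

\begin{definition}\label{def:stats}
A \emph{chain} of a rook placement $\RRR$ is a subset $C=\{(i_1,j_1),\dots,(i_t,j_t)\}\subseteq\RRR$ with $i_1>\dots>i_t$ and $j_1<\dots<j_t$. Let $a(C)$ be the number of free rows of $\RRR$ with index less than $i_1$, and $b(C)$ the number of free columns with index less than $j_t$. The empty set is a chain, with $a=b=0$. The \emph{height} and the \emph{capacity} of $\RRR$ are
\begin{align*}
\hgt(\RRR)&:=\max_C\big(|C|-a(C)-b(C)\big),\\
\capa(\RRR)&:=\min_C\ \min\{m+a(C)-|C|,\ n+b(C)-|C|\}.
\end{align*}
\end{definition}

The height of a permutation matrix is the length of its longest decreasing subsequence. We also define a height for $\mu\in\BBB(\lambda,\nu)$:
\begin{equation}\label{eq:height}
\hgt(\lambda,\mu,\nu):=\max_{t\ge1}\Big(\mu_t-\sum_{i>t}(\lambda_i+\nu_i-2\mu_i)\Big).
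\end{equation}
It is nonnegative, since large values of $t$ contribute $0$.

\begin{proposition}\label{prop:rsk}
There is a bijection from rook placements $\RRR$ on the $n\times m$ board to triples $(T,\mu,U)$, where $T$ and $U$ are standard tableaux of shapes $\lambda\vdash n$ and $\nu\vdash m$ and $\mu\in\BBB(\lambda,\nu)$, such that
\[
|\RRR|=|\mu|,\qquad\capa(\RRR)=c(\lambda,\nu)-|\mu|,\qquad\hgt(\RRR)=\hgt(\lambda,\mu,\nu).
\]
\end{proposition}

\begin{proof}
Fix $N>\max\{n,m\}$. We work with all \emph{bordered matrices}
\[
M=\begin{pmatrix}0&v\\u&X\end{pmatrix}
\]
of nonnegative integers, with rows and columns indexed by $0,1,\dots,N$. Put $\mathsf u:=1^{u_1}\cdots N^{u_N}$ and $\mathsf v:=1^{v_1}\cdots N^{v_N}$. Let $\mu$ be the shape of $P(X)$, and set
\[
T:=P\big(w(X^\top)\,\mathsf u\big),\qquad U:=P\big(w(X)\,\mathsf v\big).
\]
Call the shapes of these tableaux $\lambda$ and $\nu$. By (S2) and (S3), $M\mapsto(T,\mu,U)$ is a bijection onto the triples in which $T,U$ are semistandard with entries in $[N]$ and $\mu\in\BBB(\lambda,\nu)$. Transposing $M$ exchanges $T$ and $U$.

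The contents of $T$ and $U$ list the sums of the rows $1,\dots,N$ and of the columns $1,\dots,N$ of $M$. So $T$ and $U$ are standard of sizes $n$ and $m$ exactly when $X$ is a rook placement $\RRR\subseteq[n]\times[m]$ and $u,v$ are the indicator vectors of its free rows in $[n]$ and free columns in $[m]$. This gives the bijection, and $d:=|\RRR|=|\mu|$.

Let $\kappa(M)$ be the length of the longest weakly increasing subsequence of $w(M)$. For the matrix of a rook placement, an up-right path through a chain $C$ can collect $n-d-a(C)$ entries of $u$ before $C$ and $m-d-b(C)$ entries of $v$ after it. Together with (S1) this gives
\[
\lambda_1=n-d+\max_C\big(|C|-a(C)\big),\qquad\nu_1=m-d+\max_C\big(|C|-b(C)\big),
\]
and
\begin{equation}\label{eq:kappa}
\kappa(M)=n+m-2d+\hgt(\RRR).
\end{equation}
The first two equalities give the formula for the capacity.

\textbf{Claim:} For every bordered matrix, $\kappa(M)$ depends only on $(\lambda,\mu,\nu)$.

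Let $Y=(u\ X)$ consist of rows $1,\dots,N$ of $M$. Since $w(Y^\top)=w(X^\top)\mathsf u$, the tableau $P(Y)$ has shape $\lambda$. Deleting its $|\lambda|-|\mu|$ zeros and rectifying gives $P(X)$. By (S4), $P(Y)$ is therefore determined by $\lambda$ and $P(X)$. By (S3), the pair $(\mu,U)$ determines $P(X)$ and $\mathsf v$. As $w(M)=w(Y)\mathsf v$, we see that $\kappa(M)$ is determined by $(\lambda,\mu,U)$. In other words, $\kappa$ is unchanged when $T$ is replaced by another tableau of the same shape. Since $\kappa(M^\top)=\kappa(M)$, the same is true of $U$. This proves the claim.

We may now compute $\kappa$ on any one matrix with the given shapes. Write $\bar t:=N+1-t$, and take $X$ diagonal with
\[
X_{\bar t,\bar t}=\mu_t,\qquad u_{\bar t}=\lambda_t-\mu_t,\qquad v_{\bar t}=\nu_t-\mu_t\qquad(t\in[N]).
\]
Reverse the word $w(X)\mathsf v$ and replace each letter $\bar t$ by $t$. By (S1) this preserves the shape of the insertion tableau, and it produces
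\[
1^{\nu_1-\mu_1}\cdots N^{\nu_N-\mu_N}\,N^{\mu_N}\cdots1^{\mu_1}.
\]
Since $\nu_{t+1}\le\mu_t$, fact (S5) shows that the shape is $\nu$. In the same way, $w(X)$ gives shape $\mu$ and $w(X^\top)\mathsf u$ gives shape $\lambda$.

An up-right path meets at most one diagonal cell of $X$. The best path through $(\bar t,\bar t)$ collects
\[
\mu_t+\sum_{i\le t}(\lambda_i+\nu_i-2\mu_i).
\]
For $t=N$ this is the sum of all entries of $u$ and $v$, which covers the paths that avoid the diagonal of $X$. Maximizing over $t$ and subtracting $n+m-2d=\sum_i(\lambda_i+\nu_i-2\mu_i)$ gives \eqref{eq:height}. By \eqref{eq:kappa}, the two heights agree.
\end{proof}

\subsection{Strings of rook placements}
The next lemma uses the bracketing rule of Greene and Kleitman \cite{GK}.

\begin{lemma}\label{lem:bracket}
The box $\BBB(\lambda,\nu)$ can be partitioned into sequences $\mu^{(j)},\mu^{(j+1)},\dots,\mu^{(c-j)}$, for various $j$, with $|\mu^{(d)}|=d$ and $\hgt(\lambda,\mu^{(d)},\nu)=d-j$.
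\end{lemma}

\begin{proof}
In the notation of \eqref{eq:box}, encode $\mu$ as a concatenation of segments, the $i$-th of which has $\beta_i-\mu_i$ minus signs followed by $\mu_i-\alpha_i$ plus signs. Pair plus signs with later minus signs in the manner of parentheses. The unpaired signs form a word $(-)^g(+)^h$, and $h$ is the largest excess of plus signs over minus signs in a suffix. Hence
\[
h=\max_{t\ge1}\Big(\sum_{i\ge t}(\mu_i-\alpha_i)-\sum_{i>t}(\beta_i-\mu_i)\Big)=\hgt(\lambda,\mu,\nu),
\]
where we used $\alpha_{i-1}+\beta_i=\lambda_i+\nu_i$. Counting all the signs gives $h-g=2|\mu|-c$.

Flipping the first unpaired plus, or the last unpaired minus, does not alter the pairing, and these operations are mutually inverse. The first unpaired plus does not directly follow a plus, and the last unpaired minus does not directly precede a minus. So both flips preserve the form of every segment, and they act on $\BBB(\lambda,\nu)$. They change $|\mu|$ and $h$ by the same amount $\pm1$. The sequence that they generate through $\mu$ runs from size $j=|\mu|-h$ to size $|\mu|+g=c-j$.
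\end{proof}

Applying Lemma~\ref{lem:bracket} for each fixed pair $(T,U)$ in Proposition~\ref{prop:rsk} gives the following.

\begin{corollary}\label{cor:strings}
The set of all rook placements on the $n\times m$ board can be partitioned into \emph{strings} $\RRR_j,\RRR_{j+1},\dots,\RRR_{j'}$ such that
\[
|\RRR_{j+h}|=j+h,\qquad\hgt(\RRR_{j+h})=h,\qquad\capa(\RRR_{j+h})=j'-h\qquad(0\le h\le j'-j).
\]
\end{corollary}

We call $[j,j']$ the \emph{type} of the string. For example, the strings of the $2\times2$ board, written as monomials, are
\[
(1,\ x_{1,1},\ x_{1,2}x_{2,1}),\qquad(x_{2,2},\ x_{1,1}x_{2,2}),\qquad(x_{1,2}),\qquad(x_{2,1}).
\]

\subsection{Standard monomials for intervals}

\begin{definition}
A monomial order on $\CC[\xxx]$ is \emph{antidiagonal} if the variables decrease along each row and down each column, and $x_{i,j'}x_{i',j}>x_{i,j}x_{i',j'}$ whenever $i<i'$ and $j<j'$.
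\end{definition}

The graded reverse lexicographic order is antidiagonal for every ordering of the variables that decreases along rows and down columns. From now on we fix an antidiagonal order.

\begin{theorem}\label{thm:interval}
Let $0\le r\le s\le\min\{n,m\}$. The standard monomials of $\gr\II(\ZZZ_{[r,s]})$ are the rook monomials $\mmm(\RRR)$ with
\begin{equation}\label{eq:admissible}
|\RRR|\le s,\qquad\hgt(\RRR)\le s-r,\qquad\capa(\RRR)\ge r.
\end{equation}
\end{theorem}

We first construct the relations.

\begin{lemma}\label{lem:relation}
If $\RRR$ violates \eqref{eq:admissible}, then $\mmm(\RRR)$ is the largest monomial of an element of $\gr\II(\ZZZ_{[r,s]})$.
\end{lemma}

\begin{proof}
Put $d:=|\RRR|$. If $d>s$, then $\mmm(\RRR)$ itself vanishes on the locus. Otherwise there is a nonempty chain $C$ such that $t:=|C|$, $a:=a(C)$ and $b:=b(C)$ satisfy
\begin{equation}\label{eq:long}
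t>\min\{s-r+a+b,\ m-r+a,\ n-r+b\}.
\end{equation}
Let $D$ be the sub-board whose rows are those of $C$ together with the free rows below all of $C$, and whose columns are those of $C$ together with the free columns to the right of all of $C$. It has $t+n-d-a$ rows and $t+m-d-b$ columns.

Suppose that $\TTT\in\ZZZ_{[r,s]}$ contains $\RRR\setminus C$, and put $z:=|\TTT\cap D|$. Each of the other $|\TTT|-(d-t)$ rooks of $\TTT$ lies in $D$, in one of the $a$ omitted free rows, or in one of the $b$ omitted free columns. Therefore
\[
z_0:=r-(d-t)-a-b\ \le\ z\ \le\ \min\{s-(d-t),\ t+m-d-b,\ t+n-d-a\}.
\]
The difference between the two bounds is the right side of \eqref{eq:long}. So $0\le z-z_0<t$, and $\binom{z-z_0}{t}=0$.

Let $E_i$ be the sum of the rook monomials of degree $i$ supported in $D$. Then $E_i(\TTT)=\binom zi$. By Vandermonde's identity, the polynomial
\begin{equation}\label{eq:relation}
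\mmm(\RRR\setminus C)\sum_{i=0}^t\binom{-z_0}{t-i}E_i
\end{equation}
vanishes at $\TTT$. It also vanishes at placements not containing $\RRR\setminus C$. So its top component $\mmm(\RRR\setminus C)E_t$ lies in $\gr\II(\ZZZ_{[r,s]})$.

Since the variables decrease along rows and down columns, the largest monomial of $E_t$ uses the first $t$ rows and the first $t$ columns of $D$. These are the rows and columns of $C$. By the second condition on the order, that monomial is their antidiagonal, which is $\mmm(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Every standard monomial is a rook monomial, and it satisfies \eqref{eq:admissible} by Lemma~\ref{lem:relation}. There are $|\ZZZ_{[r,s]}|$ standard monomials, so it suffices to show that \eqref{eq:admissible} has this many solutions.

In a string of type $[j,j']$, the member of height $h\in[0,j'-j]$ satisfies \eqref{eq:admissible} if and only if $h\le s-j$, $h\le s-r$ and $h\le j'-r$. Altogether these conditions read
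\[
0\le h\le\min\{s,j'\}-\max\{r,j\}.
\]
They have $|[r,s]\cap[j,j']|$ solutions, which is the number of members of the string that lie in $\ZZZ_{[r,s]}$. Summing over the strings finishes the proof.
\end{proof}

\begin{remark}
This proof uses no representation theory, and \eqref{eq:relation} has integer coefficients, with coefficient $1$ on $\mmm(\RRR)$. Hence Theorem~\ref{thm:interval} holds over every field.
\end{remark}

\subsection{Arbitrary sets of sizes and Hilbert series}

\begin{remark}\label{rmk:order}
For general $S$, no description of the standard monomials of $I_S$ is valid for all antidiagonal orders. Take $n=m=2$ and $S=\{0,2\}$. The locus consists of three affinely independent points, on which $x_{1,1}-x_{2,2}$ and $x_{1,2}-x_{2,1}$ vanish. The standard monomials are $1$, $x_{2,2}$ and the smaller of $x_{1,2},x_{2,1}$. Either one can be the smaller.
\end{remark}

This dependence disappears when $\sigma$ is made a coordinate. Let $\widetilde I_S$ be the kernel of the surjection $\CC[\xxx,y]\to R(\ZZZ_S)$ that sends $y$ to $\sigma$. Order the monomials of $\CC[\xxx,y]$ first by total degree, then by declaring the one with the smaller power of $y$ to be larger, and finally by our antidiagonal order.

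\begin{theorem}\label{thm:basis}
For every $S$, the standard monomials of $\widetilde I_S$ are the $\mmm(\RRR)\,y^i$ with
\[
\hgt(\RRR)=0\qquad\text{and}\qquad0\le i<\big|S\cap[\,|\RRR|,\capa(\RRR)\,]\big|.
\]
In particular, the corresponding products $\mmm(\RRR)\,\sigma^i$ form a basis of $R(\ZZZ_S)$.
\end{theorem}

\begin{proof}
We use the familiar relation between reverse lexicographic orders and colon ideals \cite{BS}. Let $\mmm$ be a monomial in $\xxx$. A homogeneous polynomial has largest monomial $\mmm y^i$ if and only if it equals $y^ig$, where $g|_{y=0}$ has largest monomial $\mmm$. The ideal $(\widetilde I_S:y^i)$ is generated by $(I_S:\sigma^i)$ and $y-\sigma$. Hence $\mmm y^i$ is standard for $\widetilde I_S$ if and only if $\mmm$ is standard for the homogeneous ideal
\[
H_i:=(I_S:\sigma^i)+(\sigma)\subseteq\CC[\xxx].
\]

Fix a degree $d$. By Proposition~\ref{prop:blocks}, the image of $(H_i)_d$ in $A_d$ is spanned by $\sigma A_{d-1}$ and the generators of the blocks of type $[d,j']$ with $|S\cap[d,j']|\le i$. If $S$ has at most $i$ elements that are $\ge d$, this image is all of $A_d$, and $H_i$ has no standard monomial of degree $d$, as asserted.

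Otherwise let $r$ be the $(i+1)$-st smallest element of $S$ that is $\ge d$. Then $|S\cap[d,j']|\le i$ if and only if $j'<r$. By Proposition~\ref{prop:blocks} again, $H_i$ and $I_{\{r\}}$ agree in degree $d$. By Theorem~\ref{thm:interval}, their standard monomials of degree $d$ are the $\mmm(\RRR)$ with $|\RRR|=d$, $\hgt(\RRR)=0$ and $\capa(\RRR)\ge r$. The last condition is equivalent to $|S\cap[d,\capa(\RRR)]|>i$.
\end{proof}

For $0\le h\le d$ define
\[
\delta_S(d,h):=d-\big|[d-h,d-1]\setminus S\big|.
\]
Then $\delta_S(d,d-j)=j+|S\cap[j,d-1]|$, and therefore
\begin{equation}\label{eq:delta}
\sum_{d\in S\cap[j,j']}q^{\delta_S(d,\,d-j)}=\sum_{0\le i<|S\cap[j,j']|}q^{j+i}.
\end{equation}

\begin{corollary}\label{cor:hilb}
For every $S$,
\[
\Hilb(R(\ZZZ_S);q)=\sum_{\RRR\in\ZZZ_S}q^{\delta_S(|\RRR|,\,\hgt(\RRR))}.
\]
In particular, $\Hilb(R(\ZZZ_{\{r\}});q)=\sum_{|\RRR|=r}q^{r-\hgt(\RRR)}$.
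\end{corollary}

\begin{proof}
A string of type $[j,j']$ has one member of height $0$, whose size is $j$ and whose capacity is $j'$. By Theorem~\ref{thm:basis} it contributes the right side of \eqref{eq:delta} to the Hilbert series. The left side is the contribution of the string to the stated sum.
\end{proof}

\section{Module structure}\label{sec:module}

\subsection{The graded character}

\begin{theorem}\label{thm:module}
For every $S$,
\begin{align}
\grFrob(R(\ZZZ_S);q)&=\sum_{\substack{\lambda\vdash n\\\nu\vdash m}}\ \sum_{\substack{\mu\in\BBB(\lambda,\nu)\\|\mu|\in S}}q^{\delta_S(|\mu|,\,\hgt(\lambda,\mu,\nu))}\,s_\lambda\otimes s_\nu\label{eq:positive}\\
&=\sum_{r\in S}\sum_{j=0}^rq^{\,j+|S\cap[j,r-1]|}\,\{F_j-F_{j-1}\}_{\le n+m-j-r}.\label{eq:signed}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{eq:primitive} and Proposition~\ref{prop:blocks}, the module $R(\ZZZ_S)=A/J_S$ is the direct sum of one copy of $P_j^{\lambda,\nu}$ in each degree $j+i$ with $0\le i<|S\cap[j,c-j]|$, over all $\lambda,\nu$ and $j\le c/2$. The multiplicity of $V^\lambda\otimes V^\nu$ in $P_j^{\lambda,\nu}$ is the coefficient of $s_\lambda\otimes s_\nu$ in $F_j-F_{j-1}$. This is also the number of sequences in Lemma~\ref{lem:bracket} that start at size $j$. Applying \eqref{eq:delta} to each sequence gives \eqref{eq:positive}.

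For \eqref{eq:signed}, index the copies of $P_j^{\lambda,\nu}$ by $r\in S\cap[j,c-j]$, with $i=|S\cap[j,r-1]|$. The condition $r\le c-j$ says that $\max\{\lambda_1,\nu_1\}\le n+m-j-r$.
\end{proof}

\begin{corollary}\label{cor:interval}
For $0\le r\le s\le\min\{n,m\}$,
\[
\grFrob(R(\ZZZ_{[r,s]});q)=\sum_{d=0}^sq^d\,\{F_d-F_{d-(s-r+1)}\}_{\le n+m-d-r}.
\]
\end{corollary}

\begin{proof}
The degree $d$ vector of a block of type $[j,c-j]$ survives in the quotient if and only if $d-j\le\min\{s,c-j\}-\max\{r,j\}$. This means that $d\le s$, that $d\le c-r$, and that $j>d':=d-(s-r+1)$. The first two conditions imply $d+d'<c$. So when they hold, the blocks that meet degree $d$ and have $j\le d'$ are exactly the blocks that meet degree $d'$.
\end{proof}

For $s=r$ this is Zhu's signed formula, and Zhu also has a sign-free formula for that case, summed over the same triples as \eqref{eq:positive}; see \cite{Zhu}. For $s=\min\{n,m\}$, every term of $F_{d'}$ has $\max\{\lambda_1,\nu_1\}\ge\max\{n,m\}-d'=n+m-d-r+1$. The subtracted term then disappears, and we recover \cite[Theorem 5.4]{LZ}.

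\subsection{Colored rook placements}
Fix $k\ge1$. Let $\ZZZ_S^{(k)}$ be the set of $n\times m$ matrices whose nonzero entries are $k$-th roots of unity and whose support belongs to $\ZZZ_S$. Let $\symm_{n,k}$ be the group of $n\times n$ monomial matrices whose nonzero entries are $k$-th roots of unity. We let $(g,g')\in\symm_{n,k}\times\symm_{m,k}$ act by $f(X)\mapsto f(g^\top Xg')$.

The irreducible $\symm_{n,k}$-modules $V^{\boldsymbol\lambda}$ are indexed by tuples $\boldsymbol\lambda=(\lambda^0,\dots,\lambda^{k-1})$ of partitions of total size $n$ \cite[Chapter I, Appendix B]{Macdonald}. The module $V^{\boldsymbol\lambda}$ is induced from the module $\bigotimes_aV^{\lambda^a}$ of $\prod_a\symm_{|\lambda^a|,k}$, where a diagonal matrix in the $a$-th factor acts by the $a$-th power of its determinant.

A \emph{core} is a monomial $\ccc$ whose support is a rook placement and whose nonzero exponents are at most $k-1$. Let $p(\ccc)$ be the size of its support, and let $D_\ccc$ be the board formed by its free rows and columns. Write $S-p:=\{s-p:s\in S,\ s\ge p\}$, and write $f(\xxx^k)$ for the result of replacing each variable of $f$ by its $k$-th power. The following theorem treats all $n,m,S$; the case $n=m$, $S=\{n\}$ was studied by Liu \cite{Liu}.

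\begin{theorem}\label{thm:colored}
Let $S$ and $k$ be arbitrary.
\begin{enumerate}
\item[(a)] The ideal $\gr\II(\ZZZ^{(k)}_S)$ is generated by the powers $x_{i,j}^{k+1}$, the products of two distinct variables in one row or column, and the following modifications of the generators (2) and (3) of Definition~\ref{def:ideal}: replace $\mmm(\RRR)$ by any monomial with support $\RRR$ and exponents in $[k]$, and evaluate $\rho_i,\gamma_j,\sigma$ at $\xxx^k$.
\item[(b)] The products $\ccc\,f(\xxx^k)$ form a basis of $R(\ZZZ_S^{(k)})$, where $\ccc$ is a core and $f$ runs over the basis of Theorem~\ref{thm:basis} for the board $D_\ccc$ and the set $S-p(\ccc)$. If $S$ is an interval, using the monomials of Theorem~\ref{thm:interval} instead (none if $S-p(\ccc)=\varnothing$) gives the standard monomials.
\item[(c)] The module $V^{\boldsymbol\lambda}\otimes V^{\boldsymbol\nu}$ occurs in $R(\ZZZ_S^{(k)})$ only if $\lambda^a=\nu^a$ for all $a\ge1$. In that case, with $p:=\sum_{a\ge1}|\lambda^a|$, its graded multiplicity is
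\[
q^{\sum_aa|\lambda^a|}\sum_{\substack{\mu\in\BBB(\lambda^0,\nu^0)\\|\mu|+p\in S}}q^{\,k\,\delta_{S-p}(|\mu|,\ \hgt(\lambda^0,\mu,\nu^0))}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A^{(k)}$ be the quotient of $\CC[\xxx]$ by the first two families in (a). We identify it with the span of the monomials $\ccc\,\mmm(\RRR)^k$, where $\ccc$ is a core and $\RRR$ is a placement on $D_\ccc$. The polynomials $x_{i,j}^{k+1}-x_{i,j}$ and the second family vanish on the locus. As in Proposition~\ref{prop:blocks}, the ideal $\gr\II(\ZZZ_S^{(k)})$ therefore contains both families, and its image in $A^{(k)}$ is spanned by the top components of the elements
\[
f=\sum_\ccc\ccc\,f_\ccc(\xxx^k)
\]
that vanish on the locus. Here $f_\ccc$ is a combination of rook monomials on $D_\ccc$.

Fix a support $\TTT\in\ZZZ_S$. The matrices with this support form a group under entrywise multiplication, and the cores supported inside $\TTT$ are its distinct characters. On this group $f$ restricts to
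\[
\sum_{\operatorname{supp}\ccc\subseteq\TTT}f_\ccc(\TTT\setminus\operatorname{supp}\ccc)\,\ccc.
\]
Characters are linearly independent. So $f$ vanishes on $\ZZZ_S^{(k)}$ if and only if each $f_\ccc$ vanishes on the placements on $D_\ccc$ with size in $S-p(\ccc)$. Consequently the image of $\gr\II(\ZZZ_S^{(k)})$ in $A^{(k)}$ is
\begin{equation}\label{eq:colored}
\bigoplus_\ccc\big\{\ccc\,g(\xxx^k):g\in J_{S-p(\ccc)}\big\},
\end{equation}
where each ideal $J_{S-p(\ccc)}$ is taken on the board $D_\ccc$.

In $A^{(k)}$ we have $\ccc\,x_{i,j}^k=0$ unless $(i,j)\in D_\ccc$. So after multiplication by $\ccc$, the modified sums $\rho_i,\gamma_j,\sigma$ agree with those of the board $D_\ccc$. Passing from $D_\ccc$ to the full board shifts the set of sizes and both ends of each interval in Definition~\ref{def:ideal} by $p(\ccc)$, so the exponents of $\sigma$ agree too. Hence (a) follows from \eqref{eq:colored} and Theorem~\ref{thm:ideal}.

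The summands of \eqref{eq:colored} involve disjoint sets of monomials, and $\mmm\mapsto\ccc\,\mmm^k$ preserves the monomial order. An antidiagonal order restricts to an antidiagonal order on $D_\ccc$. This gives (b).

For (c), consider the cores with $p_a$ variables of exponent $a$ for each $a\in[k-1]$, and put $p:=\sum_ap_a$. Fix also the sets of rows and of columns that carry each exponent. By \eqref{eq:colored}, these cores contribute
\[
R(\ZZZ_{n-p,\,m-p,\,S-p})\otimes\bigotimes_{a=1}^{k-1}\CC[\symm_{p_a}]
\]
as a module for the stabilizer of the chosen sets. Degree $d$ of the first factor lies in degree $kd+\sum_aap_a$. Diagonal matrices act trivially on the first factor, and on the $a$-th factor they act from either side by the $a$-th power of the determinant. The full group permutes the choices of sets transitively, so the sum over all choices is the induced module. Now use $\CC[\symm_{p_a}]\cong\bigoplus_{\theta\vdash p_a}V^\theta\otimes V^\theta$, formula \eqref{eq:positive}, and the description of $V^{\boldsymbol\lambda}$ above.
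\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our monomial orders differ from the diagonal orders of \cite{LZ}, so for $S=[r,\min\{n,m\}]$ Theorem~\ref{thm:interval} gives a second basis of the ring studied there. One might hope to treat diagonal orders for all intervals by using increasing chains in Definition~\ref{def:stats}, but this fails. For $n=m=4$ and $r=s=3$, direct enumeration gives $28$ placements of size $3$ that satisfy \eqref{eq:admissible} and $29$ that satisfy its increasing analogue. The counts differ only when row $2$ and column $2$ are free, where they are $3$ and $4$.

\begin{problem}
Describe the standard monomials of $I_{\{r\}}$ for some diagonal order. For sets $S$ that are not intervals, describe the standard monomials of $I_S$ in the original variables for some monomial order.
\end{problem}

We have not settled the equivariant log-concavity conjectures of \cite{Rhoades,LZ,Zhu}. For permutation matrices, log-concavity of the Hilbert series is a conjecture of Chen, recently proved by Li \cite{Li}. By Corollary~\ref{cor:hilb}, the corresponding question for $\ZZZ_{\{r\}}$ is now an elementary one.

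\begin{problem}
Is the distribution of $\hgt(\RRR)$ over the rook placements of size $r$ on the $n\times m$ board always log-concave?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and M. Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987).

\bibitem{BE} A. Bernasconi and L. Egidi, \emph{Hilbert function and complexity lower bounds for symmetric Boolean functions}, Inform. and Comput. 153 (1999).

\bibitem{FHR} K. Friedl, G. Heged\H{u}s and L. R\'onyai, \emph{Gr\"obner bases for complete $\ell$-wide families}, Publ. Math. Debrecen 70 (2007).

\bibitem{Fulton} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{GK} C. Greene and D. J. Kleitman, \emph{Strong versions of Sperner's theorem}, J. Combin. Theory Ser. A 20 (1976).

\bibitem{HR} G. Heged\H{u}s and L. R\'onyai, \emph{Gr\"obner bases for complete uniform families}, J. Algebraic Combin. 17 (2003).

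\bibitem{KM} A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005).

\bibitem{Kostant} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem{Li} Y. Li, \emph{Log-concavity of longest increasing subsequence}, arXiv:2610.36483.

\bibitem{LLR} Y. Li, J. Liu and B. Rhoades, \emph{Derangement permutation matrices and orbit harmonics}, arXiv:2607.28157.

\bibitem{Liu} J. M. Liu, \emph{Viennot shadows and graded module structure in colored permutation groups}, arXiv:2401.07850.

\bibitem{LMRZ} J. M. Liu, Y. Ma, B. Rhoades and H. Zhu, \emph{Involution matrix loci and orbit harmonics}, Math. Z. (2025).

\bibitem{LZ} J. M. Liu and H. Zhu, \emph{An extension of Viennot's shadow to rook placements via orbit harmonics}, arXiv:2510.23735.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

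\bibitem{Rhoades} B. Rhoades, \emph{Increasing subsequences, matrix loci, and Viennot shadows}, arXiv:2306.08718.

\bibitem{Sturmfels} B. Sturmfels, \emph{Gr\"obner bases and Stanley decompositions of determinantal rings}, Math. Z. 205 (1990).

\bibitem{Zhu} H. Zhu, \emph{Rook placements and orbit harmonics}, arXiv:2510.25106.

\end{thebibliography}

\end{document}
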